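# Slice knots and fake four-balls

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A knot in the boundary of a compact smooth 4-manifold $W$ is *slice* in $W$ if it bounds a smooth, properly embedded disk. It is *H-slice* if the disk can be chosen to be zero in $H_2(W,\partial W)$. Two well-known proposals use these notions to look for exotic smooth structures:

1. Freedman, Gompf, Morrison and Walker [FGMW] asked for a knot in $S^3$ that is slice in a homotopy 4-ball but not in $B^4$.
2. Manolescu and Piccirillo [MP] asked for a knot that is H-slice in a simply connected definite manifold but not in the standard one.

In both cases the intended obstruction was Rasmussen's invariant $s$ [Ra]. Kronheimer and Mrowka [KM] showed that its instanton counterpart $s^\sharp$ cannot play this role, since its genus bound persists in homotopy balls and in negative-definite manifolds. (Their identification of $s^\sharp$ with $s$ was later withdrawn.) The bound for $s$ was extended in [MMSW] to Gluck twists and to connected sums of copies of $\overline{\mathbb{CP}}{}^2$.

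Exotic homotopy 4-spheres have now been announced [O]. They are distinguished from $S^4$ by skein lasagna modules [MWW], not by a slicing problem. So the question behind both proposals remains: can the sliceness of one knot see a fake 4-ball at all? We show that it can, if the knot may lie in a connected sum of copies of $S^1\times S^2$, or if it carries a symmetry. In these settings knots detect every homotopy sphere, apart from those that no disk could detect.

Write
$$W_k=(S^1\times B^3)\,\natural\,\natural^k(S^2\times D^2),\qquad Z_n=\#^n\,\overline{\mathbb{CP}}{}^2,\qquad Z_0=S^4 .$$

**Theorem 1.1.** *For an oriented homotopy 4-sphere $\Sigma$, the following are equivalent.*

1. *$\Sigma$ is a connected summand of $S^4$.*
2. *For every $k$, every knot in $\partial W_k$ that is slice in $W_k\#\Sigma$ is slice in $W_k$.*

In the definite setting of [MP] we can take $k=0$, and we also obtain knots in $S^3$. Let $\tau$ be the rotation of $B^4$ through the angle $\pi$ about a standard disk. For a closed 4-manifold $M$, let $B^4[M]$ denote $B^4\#M\#M$, with the involution that extends $\tau$ by exchanging the two copies of $M$. A knot in $S^3$ is *strongly invertible* if $\tau$ preserves it and reverses its orientation. It is *equivariantly H-slice* in $B^4[M]$ if it bounds an invariant null-homologous disk there.

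**Theorem 1.2.** *For an oriented homotopy 4-sphere $\Sigma$, the following are equivalent.*

1. *$\Sigma$ is a connected summand of some $Z_n$.*
2. *Every knot in $S^1\times S^2$ that is H-slice in $W_0\#\Sigma\#Z_m$ for some $m$ is H-slice in $W_0\#Z_n$ for some $n$.*
3. *Every strongly invertible knot in $S^3$ that is equivariantly H-slice in $B^4[\Sigma\#Z_m]$ for some $m$ is equivariantly H-slice in $B^4[Z_n]$ for some $n$.*

These two theorems are unconditional. To get examples from them we quote two results on the rational skein lasagna module. Let $V(\Sigma)$ be its part in tridegree zero.

- If $\Sigma$ is a summand of some $Z_n$, then $\dim V(\Sigma)=1$. This is [AP, Theorem 1], which extends [RW, Proposition 6.17] and rests on [MN].
- For the homotopy spheres $X_i$ of [O, Theorem 1.1(1)], the space $V(X_i)$ is infinite-dimensional.

The second statement comes from a recent preprint. We use it as quoted in [AP] and have not checked its proof.

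**Corollary 1.3.** *Let $\Sigma$ be a homotopy sphere with $\dim V(\Sigma)\geq2$, such as one of the $X_i$. Then there are integers $k$ and $m$, and*

1. *a knot that is slice in $W_k\#\Sigma$ but not in $W_k$;*
2. *a knot in $S^1\times S^2$ that is H-slice in $W_0\#\Sigma\#Z_m$ but in no $W_0\#Z_n$;*
3. *a strongly invertible knot in $S^3$ that is equivariantly H-slice in $B^4[\Sigma\#Z_m]$ but in no $B^4[Z_n]$.*

By Freedman's theorem [Fr], the manifolds compared here are homeomorphic relative to the boundary when $n=m$, equivariantly so in the third case.

Slice knots have distinguished smooth structures before, for instance in Akbulut's cork [Ak] and in the closed manifolds of [MMP] and [LP]. Those arguments use gauge-theoretic genus bounds. Here the two smooth structures differ by a fake ball, and no genus bound is used. Instead we show that a slice disk in the standard manifold would embed the fake ball in a covering space.

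These results fall short of the two proposals as they were posed. We do not produce a knot in $S^3$, without symmetry, that is slice in a homotopy ball and not in $B^4$. In part 3 we exclude only the standard involutions. We also prove nothing about $s$. Section 5 identifies where our method stops.

The proof has two steps. In Section 2 we enclose the fake ball in a 2-handlebody in which each attaching circle, taken by itself, is slice. The tool for this is Gabai's light bulb theorem for disks. In Section 3 we join these circles into one knot, in such a way that the whole handlebody reappears in a cyclic cover. This runs the covering link calculus of Cha and Kim [CK] in reverse. Section 4 passes to strongly invertible knots by the quotient construction used in [Sa] and [BI].

## 2. Systems of spheres

### 2.1. Conventions and statements

Manifolds are smooth and oriented, codimension-zero embeddings preserve orientation, and corners are rounded. We write $\Sigma^\circ$ for the complement of an open ball in $\Sigma$. Thus $\Sigma$ is a summand of a closed manifold $M$ exactly when $\Sigma^\circ$ embeds in $M$.

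A *1-handlebody of genus $k$* is a 4-ball with $k$ 1-handles attached. Homotopy implies isotopy for graphs in a 4-manifold. So a 1-handlebody in a simply connected 4-manifold is the neighborhood of a standard wedge of circles in a ball, and its complement is simply connected.

**Definition 2.1.** A *system of spheres* in a closed 4-manifold $M$ consists of a 1-handlebody $H\subset M$ and embedded, null-homologous 2-spheres $S_1,\dots,S_r$ such that:

1. each $S_i$ meets $H$ in a single properly embedded disk $F_i$;
2. the complementary disks $S_i\setminus \operatorname{int}F_i$ are pairwise disjoint.

Its *support* is the union of $H$ with tubular neighborhoods of the complementary disks.

The disks $F_i$ may meet one another, and we take them to be transverse. Put $L_i=\partial F_i$. Because the spheres are null-homologous, their normal bundles are trivial, and
$$F_i\cdot F_j=0\qquad(i\ne j).\tag{1}$$
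The support is therefore obtained from $H$ by attaching a 2-handle along each $L_i$, with the framing that extends over $F_i$. In particular it is determined by $H$ and the $F_i$.

**Proposition 2.2.** *Every homotopy 4-sphere $\Sigma$ contains a system of spheres whose support contains a copy of $\Sigma^\circ$.*

**Proposition 2.3.** *For some $m$, the manifold $\Sigma\#Z_m$ contains such a system in which $H$ is a ball.*

### 2.2. Moving one 2-handle

Choose a handle decomposition of $\Sigma$ with one 0-handle, one 4-handle and at least one 2-handle. Let $H_0$ be the union of the 0- and 1-handles, with belt spheres $G_1,\dots,G_l$. Put $E=\Sigma\setminus\operatorname{int}H_0$.

We may assume that each attaching circle meets some $G_i$ in exactly one point. To arrange this, cut each core disk in two along an arc, and make a neighborhood of the arc a new 1-handle.

The 3- and 4-handles form a 1-handlebody, which lies in a ball. Hence:

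$(\ast)$ *Every neighborhood of the union of $H_0$ and the cores of the 2-handles contains a copy of $\Sigma^\circ$.*

Since $H_0$ is standard in a ball, there are disjoint properly embedded disks $\Delta_1,\dots,\Delta_l\subset E$ such that $\gamma_i=\partial\Delta_i$ meets $G_i$ once and misses the other belt spheres. Let $\Delta$ be their union. Then $B_0=H_0\cup\nu(\Delta)$ is a ball.

The manifold $E$ is simply connected. The exact sequence
$$H_3(H_0,\partial H_0)\to H_2(E)\to H_2(\Sigma)=0$$
shows that $H_2(E)$ is generated by the classes $[G_i]$.

Call a disk in $E$ *elementary* if it is obtained by joining parallel copies of the $\Delta_i$ along bands in $\partial E$ that miss the curves $\gamma_i$. An elementary disk is disjoint from $\Delta$. Parallel copies of the $\gamma_i$ form an unlink in $\partial B_0$, so the boundary of an elementary disk is a ribbon knot in $\partial B_0$.

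We use the following form of the light bulb theorem.

**Theorem** ([Ga, Theorem 0.6]; see also [KT]). *Let $E$ be a compact simply connected 4-manifold. Let $e,e'\subset E$ be properly embedded disks that coincide near their boundary. Suppose that a 2-sphere in $\partial E$ meets $\partial e$ transversely in one point. If $e$ and $e'$ are homotopic relative to the boundary, then they are isotopic relative to the boundary.*

**Lemma 2.4.** *The core $e$ of each 2-handle is properly isotopic in $E$ to an elementary disk.*

*Proof.* Say that $c=\partial e$ meets $G_1$ once. Its intersections with the belt spheres spell a word. Take one parallel copy of $\gamma_i$ for each letter that comes from $G_i$. Join these copies in order, by bands that miss all the $G_i$ and $\gamma_i$. This gives an elementary disk $e'$ whose boundary $c'$ spells the same word.

After an isotopy, $c$ and $c'$ agree near $G_1$. Cut $\partial E$ along $G_1$. The two curves become arcs, and these arcs are homotopic relative to their ends.

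A homotopy from $c$ to $c'$ sweeps out an annulus $A$, and so defines a class $[e\cup A\cup e']\in H_2(E)$. We look for an isotopy for which this class is zero.

The spheres $G_2,\dots,G_l$ lie in the cut manifold. Modifying the homotopy of arcs by them, we make the class a multiple of $[G_1]$.

A generic homotopy of arcs is an isotopy except at finitely many crossing changes. Each crossing change can be replaced by an isotopy, using the 3-dimensional light bulb trick: push one strand along the other to an end of the arc, and pass it over a parallel copy of $G_1$. This changes the class by $\pm[G_1]$.

Finally, consider a collar $S^2\times[0,1]$ of $G_1$ in which the curve is a vertical arc. The graph of any path in $S^2$ is an embedded arc in this collar. So a generator of $\pi_1(\Omega S^2)=\pi_2(S^2)$ gives an isotopy from the curve to itself that sweeps out $[G_1]$. Using such isotopies, we make the class zero.

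Extend the resulting isotopy of $c$ over a collar of $\partial E$. It carries $e$ to a disk with boundary $c'$ that is homologous to $e'$ relative to the boundary. We may assume that the two disks agree near the boundary. They are homotopic relative to the boundary by the Hurewicz theorem, and the light bulb theorem applies. ∎

Call two properly embedded disks in $E$ *adjacent* if they are disjoint and their boundaries cobound an embedded annulus in $\partial E$. This condition is stable under small perturbations.

**Lemma 2.5.** *For each core $e$ there is a chain of disks $e=d_0,d_1,\dots,d_n$ in which consecutive disks are adjacent and $d_n$ is elementary.*

*Proof.* Let $\phi_t$ be an ambient isotopy of $E$ that carries $e$ to an elementary disk, and let $e^+$ be a parallel copy of $e$. By compactness, $\phi_t(e^+)$ is adjacent to $\phi_{t'}(e)$ whenever $|t-t'|$ is small enough. For a fine partition $0=t_0<\dots<t_p=1$, take the chain
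$$\phi_{t_0}(e),\ \phi_{t_0}(e^+),\ \phi_{t_1}(e),\ \phi_{t_1}(e^+),\ \dots,\ \phi_{t_p}(e).\qquad∎$$

### 2.3. Construction of the system

*Proof of Proposition 2.2.* Choose a chain for each core, and let $\mathcal D$ be the collection of all the disks in these chains. After a small perturbation, the disks of $\mathcal D$ and the $\Delta_i$ have disjoint boundaries and meet only in transverse double points. The cores are still disjoint from one another, and the last disk of each chain is still elementary.

In each $d\in\mathcal D$, choose disjoint arcs that join the double points on $d$ to $\partial d$. A point of $d\cap\Delta$ gives an arc with both ends on $B_0$. A point of $d\cap d'$ gives two arcs, whose union has both ends on $B_0$. Taking $\nu(\Delta)$ thin, attach thin neighborhoods of these arcs to $B_0$ as 1-handles. Call the resulting 1-handlebody $H$.

For each $d\in\mathcal D$, the intersection $d\cap H$ is $\partial d$ together with some fingers. So the closure of $d\setminus H$ is a disk, with boundary a knot $c(d)\subset\partial H$. These disks are pairwise disjoint. Let $N\subset\Sigma$ be obtained from $H$ by attaching the 2-handles that have these disks as cores. By $(\ast)$, the manifold $N$ contains a copy of $\Sigma^\circ$.

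It remains to slide the 2-handles of $N$ until each attaching circle bounds an embedded disk in $H$. Consider one chain $d_0,\dots,d_n$.

Let $s<n$, and let $A_s\subset\partial H_0$ be an annulus between $\partial d_s$ and $\partial d_{s+1}$. We may assume that it is transverse to the other boundary curves. Choose a narrow band $b_s$ across $A_s$ that misses those curves, the curves $\gamma_i$ and the feet of the new 1-handles. Then $b_s$ lies in $\partial H$. The disks $d_s$ and $d_{s+1}$ are embedded and disjoint, so
$$(d_s\cap H)\ \cup\ (A_s\setminus b_s)\ \cup\ (d_{s+1}\cap H),$$
pushed slightly into $H$, is an embedded disk. Its boundary is the band sum of $c(d_s)$ and $c(d_{s+1})$ along $b_s$.

Now slide the handle of $d_s$ over the handle of $d_{s+1}$ along $b_s$, for $s=0,1,\dots,n-1$ in that order. The new attaching circle of the $s$-th handle is isotopic in $\partial H$ to this band sum. So it bounds an embedded disk in $H$.

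The last handle has not moved. The disk $d_n$ meets $B_0$ only in $\partial d_n$, and this knot bounds an embedded disk in $B_0$. The union of that disk with $d_n\cap H$ is an embedded disk in $H$ with boundary $c(d_n)$.

Do this for every chain. Capping each core with the corresponding disk in $H$ gives an embedded sphere, which is null-homologous because $H_2(\Sigma)=0$. These spheres form a system with support $N$. ∎

### 2.4. Cancelling the 1-handles

*Proof of Proposition 2.3.* Start with the system of Proposition 2.2, and let $C$ be the closure of the complement of its support. Let $Y\subset\partial C$ be the complement in $\partial H$ of the belt spheres and of a neighborhood of the link $\bigcup L_i$. It is connected. We first arrange that $\pi_1(Y)\to\pi_1(C)$ is onto.

The simply connected manifold $\Sigma\setminus \operatorname{int}H$ is obtained from $C$ by attaching 2-handles along meridians of the spheres. So $\pi_1(C)$ is generated by meridians, each joined to a base point in $Y$ by some tail. Since the group is finitely generated, finitely many of these loops suffice.

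Represent their tails by disjoint arcs that run from $Y$, near the base point, to the cores of the 2-handles. Continue each arc inside the core until it reaches $\partial H$, keeping the arcs disjoint. Add neighborhoods of these arcs to $H$ as new 1-handles. Place the belt sphere of each new handle on the part of the arc that lies in a core.

Each sphere still meets $H$ in a disk, so we have a new system with a larger support. Only neighborhoods of arcs have been removed from $C$, so $\pi_1(C)$ is unchanged. The chosen generators are now represented by loops in $Y$.

For each 1-handle of $H$, choose a loop in $\partial H\setminus\bigcup L_i$ that meets its belt sphere once and misses the others. After multiplying by a loop in $Y$, we may assume that it is null-homotopic in $C$. Make these loops embedded and disjoint, and span them by generically immersed disks in $C$.

Now blow up all the double points of these disks. If orientations of the sheets are ignored, a double point of either sign is a crossing of two complex lines, so the blow-up separates the sheets. We obtain disjoint embedded disks in $C\#Z_m$.

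Neighborhoods of these disks are 2-handles that cancel the 1-handles of $H$, whatever their framings. Their union with $H$ is therefore a ball. The spheres $S_i$ have not been touched. They meet this ball in the disks $F_i$, and they remain null-homologous in $\Sigma\#Z_m$. The new support contains the old one. ∎

## 3. One knot from many spheres

### 3.1. The knot

Let $(H,S_1,\dots,S_r)$ be a system of spheres in a closed simply connected manifold $M$, and let $k$ be the genus of $H$. Form the connected sum of $M$ with $S^1\times S^3$ at a point outside the support. Join $H$ by a thin tube to a standard $S^1\times B^3$ in the new summand, and put
$$U=H\,\natural\,(S^1\times B^3).$$

Since $H$ lies in a ball of $M$, we may regard $U$ as a submanifold of $S^1\times S^3$ with complement $W_k$. For any closed manifold $M'$ we then have
$$(S^1\times S^3)\#M'=U\cup(W_k\#M').$$

Let $\widetilde U$ be the infinite cyclic cover of $U$ defined by the $S^1$ factor. It contains disjoint copies $H^{(c)}$ of $H$, for $c\in\mathbb Z$. We use the same superscripts for the lifts of $L_i$ and $F_i$.

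Put $a_i=2^i$. Choose disjoint bands in $\partial U$ that join $L_i$ to $L_{i+1}$ for $1\le i<r$. Choose the $i$-th band to wind around $S^1$ so that it lifts to a band from $L_i^{(a_i)}$ to $L_{i+1}^{(a_{i+1})}$. Let
$$K\subset\partial U=\partial W_k$$
be the resulting band sum.

**Lemma 3.1.** *The knot $K$ is slice in $W_k\#M$. If $k=0$, it is H-slice.*

*Proof.* Join the disjoint disks $S_i\setminus\operatorname{int}F_i$ by the bands. When $k=0$, the class of the resulting disk in $H_2(W_0\#M,\partial)\cong H_2(M)$ is $\sum\pm[S_i]=0$. ∎

### 3.2. The covering space

Suppose now that $M'$ is another closed simply connected manifold, and that $K$ bounds a disk $D$ in $W_k\#M'$. Attach the bands to $D$ and push them off the boundary. This gives a properly embedded connected planar surface $P$ with boundary $\bigcup L_i$. Capping it off gives an immersed sphere
$$S(D)=P\cup F_1\cup\dots\cup F_r\ \subset\ (S^1\times S^3)\#M'.$$
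Its double points are the points of $F_i\cap F_j$ for $i\neq j$.

**Proposition 3.2.** *If $S(D)$ is null-homologous, then the support of the system embeds in a connected sum of copies of $M'$.*

*Proof.* By (1), the double points of $S(D)$ have total sign zero. Since $S(D)$ is also null-homologous, its normal bundle is trivial.

Pass to the infinite cyclic cover of $(S^1\times S^3)\#M'$. This is $\mathbb R\times S^3$ with a copy of $M'$ summed in at each integer. Every compact subset of it embeds in a connected sum of copies of $M'$.

Let $R_i$ be the lift of $S(D)$ that contains $F_i^{(0)}$. By the choice of the bands, $R_i$ consists of a lift of $P$ together with the disks
$$F_j^{(a_j-a_i)},\qquad j=1,\dots,r.$$
These disks lie in different copies of $H$, and $P$ is embedded. So $R_i$ is an embedded sphere with trivial normal bundle, and it meets $H^{(0)}$ exactly in $F_i^{(0)}$.

Now let $i\ne i'$. The lifts of $P$ in $R_i$ and $R_{i'}$ are distinct, and hence disjoint. So the two spheres can meet only inside a copy of $H$ that both of them enter. This requires $a_j-a_i=a_{j'}-a_{i'}$ for some $j$ and $j'$, that is,
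$$2^{j}+2^{i'}=2^{j'}+2^{i}.$$
A sum of two powers of $2$ determines the two exponents. Since $i\neq i'$, we get $j=i$ and $j'=i'$. The copy in question is therefore $H^{(0)}$.

Thus the disks $R_i\setminus\operatorname{int}F_i^{(0)}$ are disjoint, and their interiors miss $H^{(0)}$. They induce on the $L_i^{(0)}$ the framings that extend over the $F_i^{(0)}$. The union of $H^{(0)}$ with their tubular neighborhoods is a copy of the support. ∎

The hypothesis of the proposition always holds when $M'=S^4$, because $H_2(S^1\times S^3)=0$. It also holds when $D$ is null-homologous. Indeed $H_2(U)=0$, so the map
$$H_2\big((S^1\times S^3)\#M'\big)\to H_2(W_k\#M',\partial)$$
is injective, and it sends $[S(D)]$ to $[D]$.

### 3.3. Conclusion of the proofs

*Proof of Theorem 1.1.* Suppose that $\Sigma\#\Sigma'\cong S^4$. Given a disk in $W_k\#\Sigma$, form the sum with $\Sigma'$ at a point off the disk. This gives a disk in $W_k$ with the same boundary.

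Conversely, assume (2). Apply section 3.1 to the system of Proposition 2.2. The knot $K$ is slice in $W_k\#\Sigma$ by Lemma 3.1, and hence in $W_k$. By Proposition 3.2, the support embeds in $S^4$. So does $\Sigma^\circ$. ∎

*Proof of Theorem 1.2, except for* (3) $\Rightarrow$ (1). Suppose that $\Sigma\#M''\cong Z_n$. Summing with $M''$ at a point off the disk gives (2). Summing with it at a free orbit off the disk gives (3).

Now assume (2), and apply section 3.1 to the system of Proposition 2.3. The knot $K\subset S^1\times S^2$ is H-slice in $W_0\#\Sigma\#Z_m$, and hence in some $W_0\#Z_n$. By Proposition 3.2, $\Sigma^\circ$ embeds in a connected sum of copies of $Z_n$. This is (1). ∎

## 4. Strongly invertible knots

Let $K\subset S^1\times S^2$ be the knot just used. We turn it into a strongly invertible knot in $S^3$.

### 4.1. Disks and invariant disks

The quotient of $B^4[M]$ by its involution is $B^4\#M$, and the branch set is a standard disk $\Phi$. The exterior of $\Phi$ is $W_0\#M$, with boundary
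$$S^1\times S^2=\big(S^3\setminus\nu(\partial\Phi)\big)\cup(\Phi\times S^1).$$

Isotope $K$ so that it meets $\Phi\times S^1$ in a single arc $\alpha_0\times\{1\}$, where $\alpha_0$ is a diameter of $\Phi$. The rest of $K$ is an arc $\kappa$ in $S^3$. Extend $\kappa$ radially until its ends lie on $\partial\Phi$. Its preimage in the double branched cover is a strongly invertible knot $J\subset S^3$.

A disk $D\subset W_0\#M$ with boundary $K$ can likewise be extended radially along $\alpha_0$. Its preimage is an invariant disk $\widetilde D\subset B^4[M]$ with boundary $J$.

**Lemma 4.1.** *Up to equivariant isotopy, every invariant disk with boundary $J$ arises in this way.*

*Proof.* The involution reverses the orientation of $J$, so it acts on the disk as a reflection. The fixed set of this reflection is an arc $\alpha\subset\Phi$ with the same ends as $\alpha_0$.

By uniqueness of equivariant tubular neighborhoods, we may assume that near $\Phi$ the disk is a line subbundle over $\alpha$ of the normal bundle of $\Phi$. The part of its quotient that lies in $W_0\#M$ is then a disk. The boundary of this disk is the union of $\kappa$ and the graph of a map $\alpha\to S^1$ that sends both ends to $1$.

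This boundary and $K$ are both null-homotopic in $W_0$, so the map has degree zero. Also $\alpha$ is isotopic to $\alpha_0$ in $\Phi$, relative to its ends. An isotopy of $\Phi$ and a rotation of its normal fibers therefore carry the graph to $\alpha_0\times\{1\}$. ∎

### 4.2. Homology classes

**Lemma 4.2.** *Let $M$ be simply connected and negative-definite. Then $D$ is null-homologous if and only if $\widetilde D$ is.*

*Proof.* The second homology of the infinite cyclic cover of $(S^1\times S^3)\#M$ is $H_2(M)[t,t^{-1}]$. Let $v(t)$ be the class of a lift of $S(D)$. Then $[D]=v(1)$.

Two distinct lifts of $S(D)$ meet only in lifts of the sets $F_i\cap F_j$. By (1), their intersection number is zero. So the Laurent polynomial $v(t)\cdot v(t^{-1})$ is constant, and in particular
$$v(1)\cdot v(1)=v(-1)\cdot v(-1).$$
Since the form is definite, $v(1)=0$ if and only if $v(-1)=0$.

Away from the branch set, $\widetilde D$ consists of the two lifts of $D$ to the double cover. They carry opposite orientations, because the involution reverses the orientation of $\widetilde D$. Intersecting with surfaces in the two copies of $M$ gives
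$$[\widetilde D]=\pm\big(v(-1),\,-v(-1)\big)\in H_2(M)\oplus H_2(M).$$
The lemma follows. ∎

*End of the proof of Theorem 1.2.* By Lemmas 3.1 and 4.2, the knot $J$ is equivariantly H-slice in $B^4[\Sigma\#Z_m]$. If (3) holds, it is equivariantly H-slice in some $B^4[Z_n]$. By Lemmas 4.1 and 4.2, the knot $K$ is then H-slice in $W_0\#Z_n$. Proposition 3.2 gives (1), as before. ∎

Corollary 1.3 follows from Theorems 1.1 and 1.2, because a homotopy sphere with $\dim V(\Sigma)\ge2$ is not a summand of any $Z_n$, including $Z_0=S^4$.

## 5. Knots in $S^3$ without symmetry

The factor $S^1\times B^3$ supplied a cover of the ambient manifold that we could identify whichever disk was chosen. A knot in $S^3$ without symmetry supplies no such cover. To argue in the same way, one would have to find the fake ball inside the neighborhood of a single surface. This is a strong restriction.

**Proposition 5.1.** *Let $F$ be a connected oriented surface of genus $g$ with one boundary circle. Let $X$ be obtained by attaching $F\times D^2$ to $B^4$ along a framed knot. Suppose that $\Sigma^\circ$ embeds in $X$.*

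1. *If $g\ge1$, then $\Sigma$ is a summand of $S^4$.*
2. *If $g=0$, then $\Sigma$ is a summand of $S^2\times S^2$ or of $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.*

*Proof.* If $g=0$, the double of $X$ is one of the two manifolds named.

Suppose that $g\geq1$. Map $X$ to the closed surface of genus $g$, projecting $F\times D^2$ to $F$ and sending $B^4$ to the remaining disk. Pull back the universal cover $\mathbb R^2$ of the surface.

Being simply connected, $\Sigma^\circ$ lifts to this cover of $X$. The lift lies over a large disk in $\mathbb R^2$, whose boundary we choose to miss the images of the lifted balls. The part of the cover over this disk is a boundary connected sum of pieces, each of which is a 4-ball with a collar $S^1\times D^2\times[0,1]$ attached along one end. It is therefore a 4-ball. ∎

So embedding a fake ball in a trace can never detect a difference in positive slice genus for a knot in $S^3$. For slice disks, it can apply only to homotopy spheres that are summands of an $S^2$-bundle over $S^2$. We do not know whether a knot trace that embeds in a homotopy sphere can contain a copy of $X_i^\circ$. Such a trace would complete the proposal of [FGMW].
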